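\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}{Question}

\newcommand{\csat}{\mathrm{sat}_\circlearrowright}
\newcommand{\Om}{\Omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\Unit}{\mathsf{Unit}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Pow}{\mathsf{Pow}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Succ}{\mathsf{Succ}}

\begin{document}
\title{Growth Rates of Saturation Numbers of\\ Convex Geometric Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

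\begin{abstract}
A convex geometric hypergraph (cgh) is a uniform hypergraph on a cyclically ordered vertex set. We determine all real numbers $\alpha$ for which the saturation number of a single cgh can be $n^{\alpha+o(1)}$: they are $0$ and the limit computable numbers $\alpha\ge 1$. This follows from a construction which realizes a wide class of efficiently computable growth rates, such as $n^{\sqrt2}$ and $n^2\log n$, up to a constant factor. We also show that the exponent need not exist, and that no algorithm can find it when it does.
\end{abstract}

\section{Introduction}

Let $\Om_n=\{0,1,\ldots,n-1\}$, thought of as $n$ points placed clockwise on a circle. An $r$-uniform \textit{convex geometric hypergraph}, or \textit{$r$-cgh}, is a family $H$ of $r$-subsets of some $\Om_n$. A \textit{copy} of a cgh $F$ in $H$ is an injection of vertices which preserves the clockwise cyclic order and sends edges to edges. We call $H$ \textit{$F$-saturated} if it is maximal among the $r$-cgh's on $\Om_n$ with no copy of $F$, and we write $\csat(n,F)$ for the least size of such an $H$.

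Saturation numbers go back to Erd\H{o}s, Hajnal and Moon \cite{EHM}, and the first thing to ask about them is how fast they can grow. For graphs they are bounded or linear, by a theorem of K\'aszonyi and Tuza \cite{KT}. The same dichotomy holds for $0$-$1$ matrices (Fulek and Keszegh \cite{FK}) and for ordered and cyclically ordered graphs (Bo\v{s}kovi\'c and Keszegh \cite{BK}), although it fails for edge-ordered graphs \cite{BK2}. For finite families of $r$-uniform hypergraphs, Pikhurko \cite{Pik} proved the bound $O(n^{r-1})$. The leading coefficient can oscillate, both for finite families of hypergraphs \cite{Beh} and for a single graph \cite{Tuza}, and infinite families of graphs can be much wilder \cite{CF}. On the other hand, Geneson and Tsai \cite{GT} showed that the closely related semisaturation function of a family of multidimensional matrices always has order $n^k$ for an integer $k$.

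Saturation for cgh's was introduced by O'Neill and Spiro \cite{OS}. They deduced from Pikhurko's work that $\csat(n,F)=O(n^{r-1})$ for every $r$-cgh $F$. Of the eight $3$-cgh's with two edges, they showed that seven have saturation number $\Theta(n)$ or $\Theta(n^2)$. They conjectured a logarithmic factor for the eighth, and pointed out how seldom such factors arise in saturation problems.

In this paper we ask which orders of magnitude $\csat(n,F)$ can have in general. It turns out that almost any reasonable growth rate occurs, even though only one cgh is forbidden.

\begin{thm}\label{thm:main}
Let $\varphi:\N\to\N$ be a non-decreasing function with bounded increments such that $\varphi(t)/\log t\to\infty$ and $\varphi(t)$ is computable in time polynomial in $t$. Then there exist $r$ and an $r$-cgh $F$ without isolated vertices such that
\[\csat(n,F)=\Theta\big(n\cdot 2^{\varphi(\floor{\log n})}\big).\]
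\end{thm}

The uniformity $r$ in our construction is large and depends on $\varphi$. We know of no earlier example of a cgh whose saturation number grows like a non-integer power of $n$.

Theorem~\ref{thm:main} is strong enough to classify the possible powers completely. We say that $F$ has \textit{exponent} $\alpha$ if $\log(1+\csat(n,F))/\log n\to\alpha$. A real number is \textit{limit computable} if it is the limit of a computable sequence of rationals, with no condition on the rate of convergence.

\begin{thm}\label{thm:exp}
A real number $\alpha$ is the exponent of some cgh if and only if either $\alpha=0$, or $\alpha\ge1$ and $\alpha$ is limit computable.
\end{thm}

We record three further consequences of the construction.

\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(1)] For every algebraic $\alpha>1$ and rational $\beta$, some cgh $F$ has $\csat(n,F)=\Theta(n^\alpha\log^\beta n)$.
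\item[(2)] For every integer $k\ge2$, there is a cgh $F$ for which $\log\csat(n,F)/\log n$ has limit inferior $1$ and limit superior $k$.
\item[(3)] No algorithm, given a cgh $F$ for which $\csat(n,F)$ is either $\Theta(n^2)$ or $\Theta(n^3)$, always decides which is the case.
\end{enumerate}
\end{cor}

The main step is Theorem~\ref{thm:program}, which turns a finite list of inference rules into one forbidden cgh. A fact is represented by a small gadget in the host $H$, and applications of a rule are represented by many non-edges of $H$. The cgh $F$ is designed so that adding such a non-edge can create $F$ for only two reasons: either the gadget of the conclusion is present, or $H$ contains an obstruction to the gadget of some premise. A sparse saturated host is therefore closed under the rules on a long interval, and so it has to carry out a prescribed computation.

\subsection*{Organization and Notation}
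Section~\ref{sec:exp} derives Theorem~\ref{thm:exp} and Corollary~\ref{cor:main} from Theorem~\ref{thm:main}, which is then proved in Section~\ref{sec:main}. Section~\ref{sec:end} contains open problems.

We write $\N=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$, and logarithms are to base $2$. A forbidden cgh always has at least one edge. Implied constants may depend on everything except $n$, which is assumed to be large. An $r$-set $e$ of vertices of a cgh cuts the circle into $r$ \textit{gaps}, and a gap is \textit{open} if it contains a vertex of that cgh.

\section{Proof of Theorem~\ref{thm:exp}}\label{sec:exp}

We begin by ruling out exponents between $0$ and $1$. The argument is the one used in \cite{FK,BK}.

\begin{prop}\label{prop:gap}
For every cgh $F$, either $\csat(n,F)=O(1)$ or $\csat(n,F)=\Om(n)$.
\end{prop}
\begin{proof}
Let $F$ have $k$ vertices. If $\csat(n,F)\ne\Om(n)$, then some $F$-saturated $H$ has an arc of $k$ isolated vertices. Insert one more isolated vertex into this arc to get $H'$. Every set of at most $k$ vertices of $H'$ misses a vertex of the arc, and deleting that vertex leaves a cgh isomorphic to $H$. Hence $H'$ has no copy of $F$, and adding any non-edge creates one. Repeating this gives $\csat(n,F)\le|H|$ for all large $n$.
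\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp} assuming Theorem~\ref{thm:main}]
The function $\csat(n,F)$ can be computed by exhaustive search, so every exponent is limit computable. By Proposition~\ref{prop:gap} it is $0$ or at least $1$. A single edge has exponent $0$.

Now let $\alpha\ge1$ be the limit of a computable sequence of rationals, which we may assume lie in $[1,\lceil\alpha\rceil]$. Let $\alpha_s$ be the last term which the algorithm for this sequence prints within $s$ steps, with $\alpha_s=1$ if there is none. Then $\alpha_s\to\alpha$, and
\begin{equation}\label{eq:phi}
\varphi(t)=\floor{\sqrt t}+\Big\lfloor\sum_{s=1}^t(\alpha_s-1)\Big\rfloor
\end{equation}
satisfies the hypotheses of Theorem~\ref{thm:main}. Since $\varphi(t)/t\to\alpha-1$, the resulting cgh has exponent $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), the function $\psi(t)=(\alpha-1)t+\beta\log(t+1)$ is eventually increasing and has bounded increments, and an integer within $1$ of $\psi(t)$ can be computed in time polynomial in $t$. Let $\varphi(t)$ be the maximum of $0$ and the integers computed for $0,\ldots,t$. Then $\varphi=\psi+O(1)$ and Theorem~\ref{thm:main} applies.

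For (2), use \eqref{eq:phi}, where for $j!\le s<(j+1)!$ we put $\alpha_s=1$ if $j$ is odd and $\alpha_s=k$ if $j$ is even.

For (3), given a Turing machine, let $\varphi(t)$ be $t$ plus the number of $s\le t$ such that the machine halts within $s$ steps. The proof of Theorem~\ref{thm:main} constructs $F$ effectively from an algorithm for $\varphi$, its time bound and the bound on its increments. We have $\csat(n,F)=\Theta(n^3)$ if the machine halts, and $\csat(n,F)=\Theta(n^2)$ otherwise.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

A \textit{program} consists of a finite set of \textit{symbols}, including two called $\Unit$ and $\Out$, and a finite set of \textit{rules}. A rule has variables $x_1<\cdots<x_v$, a list of \textit{premises} and one \textit{conclusion}. Each of these has the form $p(x_i,x_j)$, where $p$ is a symbol and $i<j$. We require that the pairs appearing in the premises form a connected graph on the variables.

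The facts \textit{derivable} in an interval $I$ of integers are obtained by starting from $\Unit(x,x+1)$ for all $x,x+1\in I$ and applying the rules repeatedly, with increasing values from $I$ substituted for the variables. A \textit{model} of the program assigns to each symbol $p$ a set $D_p$ of positive integers, with $1\in D_{\Unit}$, so that every rule is true over the integers when $p(x,y)$ is read as $y-x\in D_p$.

Here is an example which we will need later. Consider the three rules
\begin{equation}\label{eq:pow}
\begin{gathered}
\Unit(x_1,x_2)\Rightarrow\Pow(x_1,x_2),\qquad
\Unit(x_1,x_2)\wedge\Unit(x_2,x_3)\Rightarrow\Pow(x_1,x_3),\\
\bigwedge_{i=1}^4\Pow(x_i,x_{i+1})\wedge\bigwedge_{i=1}^3\Pow(x_i,x_{i+2})\Rightarrow\Pow(x_1,x_5).
\end{gathered}
\end{equation}
A sum of two powers of $2$ is a power of $2$ only when they are equal, so $D_{\Unit}=\{1\}$ and $D_{\Pow}=\{2^t:t\in\N\}$ satisfy these rules. By induction on $t$, the fact $\Pow(x,x+2^t)$ is derivable in $[x,x+2^t]$.

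The following theorem converts programs into saturation problems.

\begin{thm}\label{thm:program}
Let $m\ge2$ be an integer and $c=3m$. Let $g$ be a function with $g(n)\ge\log n$ for large $n$ and $ng(n)^c=O(n^m)$. Suppose that a program has the following properties.
\begin{enumerate}
\item[(P1)] It has a model with $|D_p\cap[n]|=O(g(n))$ for every symbol $p$.
\item[(P2)] For each fixed $\delta>0$, every interval $I$ of at least $\delta n$ integers has $\Om(n)$ points $x$ such that $\Out(x,y)$ is derivable in $I$ for $\Om(g(n))$ values of $y$.
\end{enumerate}
Then there is a cgh $F$ without isolated vertices, computable from the program and $m$, such that
\[\csat(n,F)=\Theta(ng(n)^c).\]
\end{thm}

We prove Theorem~\ref{thm:program} in Subsection~\ref{ss:program}, and find a suitable program in Subsection~\ref{ss:apply}.

\subsection{Proof of Theorem~\ref{thm:program}}\label{ss:program}

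Write $g=g(n)$. We add two special rules to those of the program. The \textit{start rule} has no premises and has conclusion $\Unit(x_1,x_2)$; it is only to be applied when $x_2=x_1+1$. The \textit{end rule} has variables $x_0<\cdots<x_c$, premises $\Out(x_0,x_i)$ for $i\in[c]$, and a conclusion $\End(x_0,\ldots,x_c)$, where $\End$ is a new symbol.

\medskip\noindent\underline{Shapes.}
To each rule we assign a \textit{shape}, which is a partition of $r$ cyclically ordered \textit{positions} into \textit{blocks} of consecutive positions. The blocks form three consecutive \textit{sectors}. If the rule has $k$ premises, then each sector consists of the following, in this order:
\begin{itemize}
\item a \textit{fence block};
\item $k+1$ \textit{groups}, numbered $0,\ldots,k$, each consisting of $m$ \textit{guard blocks};
\item one \textit{variable block} for each variable in increasing order, except that the start rule has only one variable block;
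\item one more group of $m$ guard blocks;
\item a second fence block.
\end{itemize}

Call one fence block of each shape \textit{long}. We give all the other blocks of all the shapes lengths which are distinct powers of $2$ greater than $c+1$. First choose the lengths of the variable blocks of the rules other than the start rule, and let $u$ be twice their sum. Then choose the remaining lengths to be greater than $u$. Finally, take $r$ to be more than twice the sum of all the chosen lengths, and let each long block fill out its shape.

A \textit{guard} is the first position of a guard block. In each sector, the \textit{position of a variable} is the first position of its block. For the start rule, $x_1$ has the first position of the variable block, and $x_2$ has the position $u$ steps later. A \textit{joint} is a gap between two consecutive blocks, and it is \textit{inside} a sector or group if both blocks belong to that sector or group. Distinct joints are separated by more than $c+1$ positions in either direction.

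\begin{lemma}\label{lem:align}
If a rotation of the $r$ positions takes two joints of one shape to joints of a shape, then the two shapes belong to the same rule and every position is fixed.
\end{lemma}
\begin{proof}
Two joints split the positions into two arcs. The one containing the long block has more than $r/2$ positions. The length of the other is a sum of distinct powers of $2$, and this length determines which blocks of which shape the arc consists of. So the rotation takes the shorter arc to itself.
\end{proof}

We say that an $r$-set $e$ \textit{fits} a rule if its vertices can be identified, in cyclic order, with the positions of the rule's shape so that every open gap is a joint. If $e$ has at least two open gaps, then the rule and the identification are unique by Lemma~\ref{lem:align}.

\medskip\noindent\underline{Patterns and gadgets.}
A \textit{pattern} is an $r$-uniform hypergraph $P$ on a linearly ordered vertex set, with a \textit{main edge} $e_P$ and a set of vertices called \textit{roots}. The gap of $e_P$ from its last vertex round to its first is its \textit{outer gap}, which is always considered open. The other gaps are \textit{inner}. We use four kinds of patterns.

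A \textit{denying pattern} is specified by a rule, a sector $s$, a premise of the rule (say the $a$th), and a set $\Sigma$ of at least three joints with two distinguished members $o,d$. Here $o$ is not inside sector $s$, and $d$ is inside group $a$ of sector $s$. List the $r$ positions so that $o$ is the outer gap, and let them form $e_P$. Insert three new vertices in $d$ and one in each joint of $\Sigma\setminus\{o,d\}$; these are the \textit{spacers}. At the end append $r-1$ further vertices, called the \textit{tail}, and let each spacer form an edge with the tail. The two roots are the positions in sector $s$ of the two variables of the premise. If the premise has symbol $p$, we say that $P$ \textit{denies} $p$.

The \textit{twin} of an $r$-set of integers is obtained by increasing its largest element by $1$. For a symbol $p\ne\End$ and integers $x,y$ with $y-x\ge u$, we define the \textit{gadget} $G_p(x,y)$, with roots $x,y$, as follows. Place each pattern $P$ denying $p$ on the integers with its roots at $x$ and $y$, so that the vertices before the second root occupy consecutive integers, and so do the remaining vertices. By the choice of $u$, the first of these two intervals ends before $x+u$, so the placement preserves order. The gadget consists of all the edges so placed, together with the twins of the main edges. For $x_0<\cdots<x_c$, the gadget $G_{\End}(x_0,\ldots,x_c)$ has roots $x_0,\ldots,x_c$ and consists of the edge
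\[\{x_0,\ldots,x_{c-1}\}\cup\{x_c,x_c+1,\ldots,x_c+r-c-1\}\]
and its twin.

The vertices of a gadget are its roots and the vertices of its edges. As a rooted ordered hypergraph, a gadget depends only on its symbol $p$, and we denote it by $G_p$. Every edge of $G_p$ shares $r-1$ vertices with another edge of $G_p$. Fix a constant $C\ge r$ such that every vertex of every gadget placed as above is within distance $C$ of one of its roots.

A \textit{skeleton} consists of a main edge and at most one further vertex in each inner gap. In the remaining three kinds of patterns, every vertex is a root.
\begin{itemize}
\item A \textit{plain pattern} is a skeleton whose main edge fits no rule.
\item A \textit{crowded pattern} is a skeleton whose main edge has at least two open gaps and fits a rule, together with a specified set $M$ of $m$ guards.
\item In an \textit{affirming pattern}, the main edge has at least two open gaps and fits a rule, and there is a specified sector $s$ which does not have the outer gap inside it. The other edges are those of a copy of $G_p$, where $p$ is the symbol of the conclusion of the rule. This copy lies between the first and last positions of sector $s$, and its roots are the positions in sector $s$ of the variables of the conclusion. There are at most $r$ further vertices, all in inner gaps.
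\end{itemize}

\medskip\noindent\underline{The forbidden cgh.}
Up to isomorphism there are finitely many patterns, say $P_1,\ldots,P_\ell$. The vertex set of $F$ consists of the disjoint intervals
\[K_1,P_1,K_2,P_2,\ldots,K_\ell,P_\ell\]
in this cyclic order. We call $K=K_1\cup\cdots\cup K_\ell$ the \textit{frame}. Within $K_i$ we reserve pairwise disjoint intervals, called \textit{handles}: one handle $N_z$ of size $r-1$ for each root $z$ of $P_i$, and one handle $N_M$ of size $r-m$ if $P_i$ is crowded. We choose $K_1$ to have at least $3r$ vertices, and more vertices than any other $K_i$ and any pattern. The edges of $F$ are the $r$-subsets of $K$, the edges of the patterns, and the sets $\{z\}\cup N_z$ and $M\cup N_M$.

There are no isolated vertices in $F$. Moreover,
\begin{equation}\label{eq:tight}
\text{every edge of $F$ other than a main edge shares at least $r-m$ vertices with another edge.}
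\end{equation}

\begin{prop}\label{prop:lower}
$\csat(n,F)=\Om(ng^c)$.
\end{prop}
\begin{proof}
Let $H$ be $F$-saturated. As $ng^c=O(n^m)$, we may assume that $|H|\le\epsilon n^m$ for a small constant $\epsilon>0$. Let $R$ be the number of rules, and take $2R+1$ disjoint intervals in $\Om_n$ of length $\floor{n/(2R+1)}$.

Let $J$ be one of these intervals. We say that a fact with symbol $p$ \textit{holds in $J$} if $H[J]$ contains an order-preserving copy of $G_p$ whose roots are the arguments of the fact. A \textit{violation} of a rule in $J$ is an assignment of increasing multiples of $u$ from the middle third of $J$ to the variables, such that the premises hold in $J$ and the conclusion does not. For the start rule we also require $x_2=x_1+u$.

\begin{claim}\label{cl:closed}
One of the intervals has no violation.
\end{claim}
\begin{proof}
Otherwise, three intervals $J_1<J_2<J_3$ have violations of the same rule. We build an $r$-set $e$ fitting this rule by placing the blocks of sector $s$ in $J_s$, each block on consecutive vertices. The two fence blocks go at the two ends of $J_s$. The variable blocks are placed so that the variables take the values of the violation, which is possible by the choice of $u$. For the guard blocks, fix disjoint subintervals of length $\Om(n)$ which avoid the blocks already placed and are in the required order. Place each guard block uniformly at random in its own subinterval, independently of the others.

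The probability that some $m$ guards lie in a common edge of $H$ is $O(|H|/n^m)$, which is less than $1$ if $\epsilon$ is small. So we can choose $e$ such that
\begin{equation}\label{eq:generic}
\text{no edge of $H$ contains $m$ guards of $e$.}
\end{equation}
In particular $e\notin H$. Hence $H\cup\{e\}$ contains a copy of $F$ in which one edge is sent to $e$ and all the others are sent to edges of $H$.

Since $e$ has at least $6m$ guards, any $r-m$ of its vertices include $m$ guards. By \eqref{eq:tight} and \eqref{eq:generic}, the edge sent to $e$ is therefore the main edge of a pattern $P$. Open gaps of $e_P$ are sent to open gaps of $e$, which are joints, so $P$ is not plain. By Lemma~\ref{lem:align}, $e_P$ fits the same rule as $e$, and each position of $e_P$ is sent to the same position of $e$. If $P$ were crowded, the image of $M\cup N_M$ would contradict \eqref{eq:generic}. If $P$ were affirming with sector $s$, the conclusion of the violation would hold in $J_s$.

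So $P$ is denying, say with sector $s$. All vertices of $F$ outside $P$ are sent into the gap of $e$ corresponding to the outer gap of $e_P$. This gap is not inside sector $s$, and $e$ contains both ends of $J_s$, so the gap is disjoint from $J_s$. The premise denied by $P$ holds in $J_s$, so $H[J_s]$ contains a complete copy of $P$ with the same two roots. Now $P$ is joined to the rest of $F$ only at its roots. Replacing the image of $P$ by this complete copy gives a copy of $F$ in $H$, a contradiction.
\end{proof}

Let $J$ be as in Claim~\ref{cl:closed}, and let $I$ be the set of integers $x$ such that $ux$ is in the middle third of $J$. By induction, every fact derivable in $I$ holds in $J$ once its arguments are multiplied by $u$. By (P2) and the end rule, $\End(x_0,\ldots,x_c)$ holds in $J$ for $\Om(ng^c)$ different sets $\{x_0,\ldots,x_c\}$. Each such set lies in an edge of $H$, and each edge contains $O(1)$ of them.
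\end{proof}

For the upper bound we use a standard random covering argument, which for $q=2$ appears in work of Alon \cite{Alon}.

\begin{lemma}\label{lem:cover}
Fix $q\ge1$. A graph with at most $n$ vertices and maximum degree at most $\Delta$ has a family of $O((\Delta+1)^q\log n)$ independent sets such that every independent $q$-set lies in one of them.
\end{lemma}
\begin{proof}
Select each vertex with probability $1/(\Delta+1)$, and keep the selected vertices which have no selected neighbor. The resulting set is independent, and it contains a given independent $q$-set with probability at least $(3\Delta+3)^{-q}$. Repeat this independently and take a union bound over the $q$-sets.
\end{proof}

\begin{prop}\label{prop:upper}
$\csat(n,F)=O(ng^c)$.
\end{prop}
\begin{proof}
Split $\Om_n$ into $A=\{0,\ldots,n-b-1\}$ and $B=\{n-b,\ldots,n-1\}$, where $b=\lceil C'g^3\rceil$ for a large constant $C'$. Since $g^{3m}=O(n^{m-1})$, we have $b=o(n)$. Let $L=C+4r$, and call two vertices \textit{far} if their cyclic distance exceeds $2L+|V(F)|$. Fix a model as in (P1), and write $uD_p=\{ut:t\in D_p\}$. Let $E$ be the set of elements of $[n]$ within distance $2C$ of $\{0\}\cup\bigcup_p uD_p$, so that $|E|=O(g)$.

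We call an $r$-set $e$ \textit{exceptional} if one of the following holds.
\begin{enumerate}
\item[(E1)] We have $e\subseteq A$, every other vertex of $e$ differs from $\min e$ by an element of $E$, and no $c+2$ vertices of $e$ are pairwise far.
\item[(E2)] The set $e$ meets $B$, no $m+2$ vertices of $e$ are pairwise far, and no two vertices of $e\cap A$ are far.
\end{enumerate}
An $r$-set is determined, up to $O(1)$ choices, by any maximal subset of pairwise far vertices, and in (E1) we may take this subset to contain $\min e$. Hence there are $O(ng^c+nb^m)=O(ng^c)$ exceptional sets.

We will construct an $F$-free cgh $H_0$, all of whose edges are exceptional, such that adding any non-exceptional set creates $F$. Any maximal $F$-free cgh containing $H_0$ then has only exceptional edges, which proves the proposition.

A \textit{listing} of an $r$-set is the sequence of its vertices in clockwise order, starting after a gap which contains a vertex of $B$. Thus a subset of $A$ has only its increasing listing. A \textit{box} is a product $X_1\times\cdots\times X_r$ of subsets of $\Om_n$.

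\begin{claim}\label{cl:box}
There is a family of $O(g^2\log n)$ boxes which together contain every listing of every non-exceptional set, and no listing of an exceptional set. The implied constant does not depend on $C'$.
\end{claim}
\begin{proof}
A listing $(y_1,\ldots,y_r)$ belongs to a non-exceptional set if and only if at least one of the following holds:
\begin{itemize}
\item all entries are in $A$, and $y_j-y_1\notin E$ for some $j>1$;
\item some $c+2$ entries are pairwise far;
\item some entry is in $B$, and some $m+2$ entries are pairwise far;
\item some entry is in $B$, and two entries in $A$ are far.
\end{itemize}
Fix one of these conditions and the indices involved, for which there are $O(1)$ choices. The condition then says that certain entries lie in $A$, certain entries lie in $B$, and $q$ specified entries form an independent set in a graph. For the first condition, $q=2$ and the graph joins vertices whose difference is in $E$, so it has maximum degree $O(g)$. For the others, the graph joins vertices which are not far, so it has maximum degree $O(1)$. For each independent set given by Lemma~\ref{lem:cover}, take the box which confines the $q$ specified entries to this set and imposes the required memberships in $A$ and $B$.
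\end{proof}

We now define $H_0$. Its \textit{data edges} are the edges of those of the following gadgets which lie entirely in $A$: the gadgets $G_p(x,y)$ with $y-x\in uD_p$, and the gadgets $G_{\End}(x_0,\ldots,x_c)$ with $x_i-x_0\in uD_{\Out}$ for all $i\in[c]$. Every vertex of a data edge is within distance $C$ of one of at most $c+1$ roots. Also, either its smallest vertex is within distance $C$ of the first root, or the edge has diameter at most $2C$. So data edges satisfy (E1).

The other edges come from \textit{blockers}. For a pattern $P=P_i$, delete from $F$ all vertices of $P$ except the tail, if it has one. Order what remains linearly, as the tail followed by $K_{i+1},P_{i+1},\ldots,K_i$, with indices modulo $\ell$. A \textit{$P$-blocker} consists of a copy of this hypergraph on an interval $W\subseteq B$, using every vertex of $W$, together with a set $X_z\subseteq\Om_n$ for each root $z$ of $P$. Besides the edges of this copy, the blocker has the following edges, in which the handles and the tail are those in $W$:
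\begin{itemize}
\item $\{x\}\cup N_z$, for each root $z$ of $P$ and each $x\in X_z\setminus W$;
\item if $P$ is denying, the tail together with any one vertex outside $W$;
\item if $P$ is crowded, $M'\cup N_M$ for each $M'\in\mathcal M$ disjoint from $W$.
\end{itemize}
Here $\mathcal M$ consists of all $m$-subsets of $B$ and all $m$-subsets of $A$ of diameter at most $L$. All edges of a blocker satisfy (E2).

We use the following list of blockers. For each pattern $P$ which is not denying and each box $X_1\times\cdots\times X_r$ from Claim~\ref{cl:box}, take a $P$-blocker with $X_z=X_j$ when $z$ is the $j$th vertex of $e_P$, and $X_z=\Om_n$ when $z\notin e_P$. For each pattern $P$ denying $p$, apply Lemma~\ref{lem:cover} with $q=2$ to the graph on $A$ which joins vertices whose difference is in $uD_p$. For each resulting independent set, take a $P$-blocker in which both sets $X_z$ equal this independent set.

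The list has length $O(g^2\log n)=O(g^3)$. So if $C'$ is large, we can split $B$ into $r+1$ intervals, called \textit{zones}, and place the entire list in each zone on disjoint intervals $W$. This completes the definition of $H_0$.

\begin{claim}\label{cl:free}
$H_0$ contains no copy of $F$.
\end{claim}
\begin{proof}
Suppose that it does, and let $Q$ be the image of the frame. Call an $r$-set \textit{scattered} if it contains no two consecutive vertices of $\Om_n$. Data edges are not scattered, and neither are edges containing a handle or a tail. So every scattered edge of $H_0$ lies within the frame of one blocker or within one pattern of one blocker. These frames and patterns are pairwise disjoint.

As $|Q|\ge3r$, any two non-consecutive vertices of $Q$ lie in a scattered $r$-subset of $Q$, which is an edge. Also, for any two vertices of $Q$ there is a third which is consecutive to neither. Thus all of $Q$ lies in one frame or one pattern, and by comparing sizes, $Q$ is the frame of a blocker. Say that this is a $P$-blocker on the interval $W$.

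The map from $K$ to $Q$ is a rotation. It must send the $\ell$ gaps of $K$ which contain patterns to the $\ell$ open gaps of $Q$, so it permutes the sets $K_i$ cyclically. Since $K_1$ is the unique largest of these, the rotation is trivial. Hence each root $z$ of $P$ is sent to a vertex $x\notin Q$ such that $\{x\}\cup N_z\in H_0$, where $N_z$ is the handle in $W$. Edges of other blockers have at most $m<r-1$ vertices in $W$, and handles are disjoint, so $x\in X_z$.

Let $h\in H_0$ be the image of $e_P$. Its outer gap contains $Q\subseteq B$, so the order of $e_P$ gives a listing of $h$. If $P$ is not denying, this listing lies in the box of the blocker, which is impossible as $h$ is exceptional.

So $P$ denies some symbol $p$, and its roots are sent to $x,y\in A$ with $|y-x|\notin uD_p$. The edge $h$ has at least three open gaps, any two of which are separated by more than $c+1$ vertices of $h$ in either direction. Hence $h$ does not contain $r-c-1$ consecutive vertices of $\Om_n$. This rules out blocker edges meeting $A$, data edges containing a tail, and the edges of the gadgets $G_{\End}$. Therefore $h$ is the main edge, or the twin of the main edge, of a denying pattern $P'$ placed in a gadget $G_{p'}(x',y')$ of $H_0$. In particular $h\subseteq A$, so the outer gaps of $e_P$ and $e_{P'}$ correspond to the same gap of $h$.

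Label the vertices of $h$ by the positions of $e_{P'}$. Every open gap of $h$ is then a joint, except for one gap of size $1$ if $h$ is a twin. So at least two of the open gaps of $e_P$ are sent to joints. By Lemma~\ref{lem:align}, $P$ and $P'$ belong to the same rule and label $h$ in the same way.

Now consider the joint $d$ of $P$. It is an inner gap of $h$ containing at least three vertices. The only possible such gaps are the joint $d'$ of $P'$ and the joint just before the second root of $P'$. Since $d$ lies between two guard blocks, $d=d'$. This joint determines the sector and the premise, so $p=p'$ and $(x,y)=(x',y')$. Thus $y-x\in uD_p$, a contradiction.
\end{proof}

\begin{claim}\label{cl:sat}
If $e$ is not exceptional, then $H_0\cup\{e\}$ contains a copy of $F$.
\end{claim}
\begin{proof}
Sets of $r$ consecutive vertices are exceptional, so $e$ has at least two open gaps. Choose a zone $Z$ disjoint from $e$, and list $e$ so that $Z$ is in the outer gap. Pick one vertex from each open inner gap to form a skeleton with main edge $e$. In each case below we find a pattern $P$ with main edge $e$ and complete it to $F$ using a $P$-blocker in $Z$. Unless $P$ is denying, we use a blocker whose box contains our listing of $e$.

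\textit{Case 1:} The set $e$ fits no rule. Then the skeleton is a plain pattern.

\textit{Case 2:} The set $e$ fits a rule, and some $m$ guards form a member of $\mathcal M$. Then the skeleton, with these guards specified, is a crowded pattern.

From now on, $e$ fits a rule and no $m$ guards form a member of $\mathcal M$. The three sectors span disjoint arcs. If $B$ met all three arcs, it would contain one of them, and hence $m$ guards. So some sector $s$ spans an arc contained in $A$, and the outer gap is not inside this sector. The guards of each group in sector $s$ have diameter greater than $L=C+4r$. In particular, inside each of these groups there is a joint containing at least three vertices, and so $e$ has at least three open gaps. Give the variables of the rule the values of their positions in sector $s$.

\textit{Case 3:} Some premise $p(x,y)$, say the $a$th, has $y-x\notin uD_p$. Take the denying pattern for this premise and sector in which $\Sigma$ is the set of open gaps of $e$, the joint $o$ is the outer gap, and $d$ is a joint inside group $a$ containing at least three vertices. Some blocker for this pattern in $Z$ has $x$ and $y$ in its independent set. Choose the spacers in the appropriate gaps of $e$. The blocker supplies the tail, the edges joining it to the spacers, and the rest of $F$.

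\textit{Case 4:} Every premise $p(x,y)$ has $y-x\in uD_p$. We check that the gadget of the conclusion is part of $H_0$. If the rule belongs to the original program, then all its variables are congruent modulo $u$, because the premises connect them. As the sets $D_p$ form a model, the conclusion $p(x,y)$ also has $y-x\in uD_p$. For the start and end rules, the required differences are immediate from the definitions. The gadget lies within distance $C$ of its roots, and on each side of the variable blocks there is a group of diameter greater than $C$. So the gadget lies in the arc spanned by sector $s$, and hence in $A$. Its edges are in $H_0$, while $e\notin H_0$, so together with the skeleton it forms an affirming pattern.
\end{proof}

Claims~\ref{cl:free} and \ref{cl:sat} show that $H_0$ has the required properties.
\end{proof}

Propositions~\ref{prop:lower} and \ref{prop:upper} together prove Theorem~\ref{thm:program}.

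\subsection{Applying Theorem~\ref{thm:program}}\label{ss:apply}

We will make $D_{\Out}$ the set of numbers whose binary digits lie in a prescribed set of places. The idea of computing with the digits of numbers through sums and intersections of sets comes from the work of Je\.z \cite{Jez} and Je\.z and Okhotin \cite{JO} on conjunctive grammars, though we do not use their results.

We do use the classical simulation of polynomial time by Datalog, due to Papadimitriou \cite{Pap}; see also \cite{DEGV}. An \textit{atom} is an expression $R(v_1,\ldots,v_k)$, where $R$ is a relation name of arity $k\ge0$ and the $v_i$ are variables. A \textit{clause} is an implication from a finite conjunction of atoms to one atom. Three names $\Min,\Max,\Succ$ are allowed only in hypotheses. Over the domain $\{0,\ldots,t\}$, one starts from $\Min(0)$, $\Max(t)$ and $\Succ(i,i+1)$ for $0\le i<t$, and derives further statements by substituting elements of the domain into the clauses.

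\begin{thm}[\cite{Pap,DEGV}]\label{thm:datalog}
Suppose that membership of $t$ in $S\subseteq\N$ is decidable in time polynomial in $t$. Then there is a finite set of clauses, with a relation name $\Acc$ of arity $0$, such that for all sufficiently large $t$, the statement $\Acc$ is derivable over $\{0,\ldots,t\}$ if and only if $t\in S$. The clauses can be computed from the algorithm and its time bound.
\end{thm}

\begin{lemma}\label{lem:digits}
Let $S$ be as in Theorem~\ref{thm:datalog}, and let $\sigma(s)=|S\cap\{0,\ldots,s-1\}|$. There is a program with the following properties.
\begin{enumerate}
\item[(1)] It has a model in which $|D_{\Out}\cap[2^s]|=O(2^{\sigma(s)})$, and $|D_p\cap[2^s]|$ is bounded by a polynomial in $s$ for every other symbol $p$.
\item[(2)] For all $x$ and $s$, the fact $\Out(x,y)$ is derivable in $[x-2^{s+1},x+2^{s+1}]$ for at least $2^{\sigma(s)-O(1)}-1$ values of $y$.
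\end{enumerate}
\end{lemma}
\begin{proof}
Take the clauses from Theorem~\ref{thm:datalog}. Changing finitely many elements of $S$ changes $\sigma$ by $O(1)$, so we may assume that they are correct for every $t$. We start with the rules \eqref{eq:pow} and the sets $D_{\Unit},D_{\Pow}$ given there.

The \textit{type} of a tuple of integers records which entries are equal and how the entries are ordered. The \textit{code} of a tuple from $\N$ is $\sum 2^i$, summed over its distinct entries $i$. A tuple is determined by its type and its code. For each relation name $R$ of arity $k$ other than $\Min,\Max,\Succ$, and each type $\tau$ of $(k+1)$-tuples, introduce a symbol $R_\tau$. Let $D_{R_\tau}$ consist of the codes of the tuples $(t_1,\ldots,t_k,t)$ of type $\tau$ such that $R(t_1,\ldots,t_k)$ is derivable over $\{0,\ldots,t\}$. Then $|D_{R_\tau}\cap[2^s]|\le(s+1)^{k+1}$. For $R=\Acc$ there is only one type, so we drop it from the notation, and $D_{\Acc}=\{2^t:t\in S\}$.

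We translate each clause into several rules. Add to the clause a new variable $v^*$, which stands for $t$. Choose a type for the tuple of all the variables in which $v^*$ is maximal, and number the classes of equal variables $1,\ldots,j$ in increasing order. We only consider types in which $v$ is in class $j$ for each hypothesis $\Max(v)$, and $v$ is in a lower class than $v'$ for each hypothesis $\Succ(v,v')$.

The corresponding rule has one variable $y_U$ for each $U\subseteq[j]$, and these are ordered by $\sum_{i\in U}2^i$. Its first premises are $\Pow(y_U,y_{U\cup\{i\}})$ for all $U$ and all $i\in[j]\setminus U$. In our model, these premises hold exactly when there are $t_1<\cdots<t_j$ in $\N$ with
\begin{equation}\label{eq:cube}
y_U=y_\emptyset+\sum_{i\in U}2^{t_i}\quad\text{for all }U\subseteq[j].
\end{equation}
To see that \eqref{eq:cube} is necessary, define $t_i$ by $y_{\{i\}}-y_\emptyset=2^{t_i}$ and use induction on the size of the index set. For distinct $i,i'\notin U$ we have $y_{U\cup\{i,i'\}}-y_U=2^{t_i}+2^a=2^{t_{i'}}+2^{a'}$ for some $a,a'$. A number has at most one representation as an unordered sum of two powers of $2$, and $t_i\ne t_{i'}$, so $a=t_{i'}$ as required.

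Now translate the atoms of the clause, where $v$ and $v'$ are in classes $i$ and $i'$. The atom $\Min(v)$ becomes $\Unit(y_\emptyset,y_{\{i\}})$, the atom $\Succ(v,v')$ becomes $\Pow(y_{\{i\}},y_{\{i'\}})$, and $\Max(v)$ is omitted. Any other atom $R(v_1,\ldots,v_k)$ becomes $R_\tau(y_\emptyset,y_U)$, where $\tau$ is the type of $(v_1,\ldots,v_k,v^*)$ and $U$ is the set of classes of these variables. The hypotheses give further premises of the rule, and the conclusion gives its conclusion.

Under \eqref{eq:cube}, each translated atom is true in our model exactly when the original atom is derivable over $\{0,\ldots,t_j\}$, with the variables of class $i$ set to $t_i$. So the new rules are true in the model. Conversely, every derivation over $\{0,\ldots,t\}$ can be followed step by step using \eqref{eq:cube} with $y_\emptyset=x$. Hence
\begin{equation}\label{eq:acc}
\Acc(x,x+2^t)\text{ is derivable in }[x,x+2^{t+1}]\text{ whenever }t\in S.
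\end{equation}

Finally, add the rule $\Acc(x,y)\Rightarrow\Out(x,y)$ and the following rule with variables $w<x<y<z$:
\[\Pow(w,y)\wedge\Pow(w,z)\wedge\Acc(y,z)\wedge\Out(x,y)\Rightarrow\Out(x,z).\]
Let $D_{\Out}$ consist of the numbers $\sum_{t\in T}2^t$ for the finite nonempty sets $T\subseteq S$. In the model, the first three premises force $y-w=z-y=2^t$ for some $t\in S$. Then $y-x<2^t$, so the rule adds a new leading binary digit in a place belonging to $S$. Thus we have a model, and (1) holds.

If $T\subseteq S\cap\{0,\ldots,s-1\}$ is nonempty, we can derive $\Out(x,x+\sum_{t\in T}2^t)$ by adding the digits in increasing order. By \eqref{eq:acc} this takes place within $[x-2^{s+1},x+2^{s+1}]$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an integer $m\ge2$ such that the increments of $\varphi$ are at most $m-1$. Put $c=3m$ and
\[g(n)=2^{\varphi(\floor{\log n})/c},\qquad S=\big\{t\in\N:\floor{\varphi(t+1)/c}>\floor{\varphi(t)/c}\big\}.\]
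Then $ng(n)^c=O(n^m)$, and $g$ grows faster than every power of $\log n$ because $\varphi(t)/\log t\to\infty$. Membership in $S$ is decidable in polynomial time. The increments of $\floor{\varphi/c}$ are $0$ or $1$, so $\sigma(s)=\varphi(s)/c+O(1)$. In particular, $2^{\sigma(s)}=\Theta(g(n))$ whenever $s=\log n+O(1)$.

Take the program from Lemma~\ref{lem:digits}. Part (1) of the lemma, with $s=\lceil\log n\rceil$, gives (P1). Part (2), with $s=\floor{\log(\delta n/16)}$ and $x$ in the middle half of $I$, gives (P2). By Theorem~\ref{thm:program}, there is a cgh $F$ without isolated vertices such that $\csat(n,F)=\Theta(ng(n)^c)=\Theta(n2^{\varphi(\floor{\log n})})$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

Theorem~\ref{thm:exp} describes the exponents of all uniformities together. Our construction stores the program in the shapes of $r$-sets, so it does not classify the exponents for any one value of $r\ge3$.

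\begin{question}
Is every limit computable $\alpha\in[1,r-1]$ the exponent of an $r$-cgh? In particular, can a $3$-cgh have an irrational exponent?
\end{question}

Theorem~\ref{thm:main} also does not cover growth rates within a polylogarithmic factor of $n$. The candidate proposed in \cite{OS} for the rate $n\log n$ is $S_3$, which consists of two triples with one common vertex whose opposite sides cross. We note that in fact $\csat(n,S_3)\le3n$. Indeed, the triples $\{0,i,i+1\}$ with $i\in[n-2]$ contain no $S_3$, and a triple $0<x<y<z$ with $z-x>2$ forms an $S_3$ with $\{0,y-1,y\}$ or $\{0,y,y+1\}$. So an $S_3$-free extension has at most $n$ edges avoiding $0$. It has at most $2n$ edges containing $0$, since the link of $0$ has no crossings.

Finally, the cyclic order is essential to our lower bound. It provides the successor relation, and it keeps the gadget of a premise away from the rest of the copy of $F$ in Claim~\ref{cl:closed}. We do not know how to do without it.

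\begin{question}
Can the saturation number of a single unordered uniform hypergraph have an irrational exponent? If so, does Theorem~\ref{thm:exp} hold in that setting?
\end{question}

\end{document}
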